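\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{defi}{Definition}[subsection]
\newtheorem{rmk}[defi]{Remark}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lmm}[defi]{Lemma}
\newtheorem{ex}[defi]{Example}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Exp}{Exp}

\title[A converse to the rationality of the roots of the $b$-function]{On a converse to the rationality of the roots of the $b$-function in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be the ring of Grothendieck differential operators on an affine space over a perfect field of characteristic $p>0$. We prove that every holonomic $D$-module, in the sense of Bavula and Lyubeznik, has $b$-functions with finitely many roots. These roots are $p$-adic integers and are in general irrational. Our main theorem says that over a finite field their rationality detects the Frobenius. Namely, the composition factors of a holonomic module $M$ are finitely generated unit $F$-modules if and only if the roots attached to all the integrals $\int Mh^\beta dx$, with $h$ a polynomial and $\beta$ rational, are rational.
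\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Bernstein-Sato polynomial}

Let $f$ be a complex polynomial and let $\mathcal{D}$ be the Weyl algebra. The theory of the $b$-function rests on two theorems. The first is due to Bernstein \cite{Ber}.

\begin{MainThm}\label{A}
For every element $m$ of a holonomic $\mathcal{D}$-module, there is a non-zero polynomial $b(s)$ such that $b(s)mf^s\in\mathcal{D}[s]mf^{s+1}$.
\end{MainThm}

The second is due to Kashiwara \cite{Kas76}.

\begin{MainThm}\label{B}
If the module is the ring of polynomials and $m=1$, then $b(s)$ can be chosen with rational roots.
\end{MainThm}

Theorem \ref{A} only requires a growth condition, whereas Theorem \ref{B} reflects the geometric origin of the module. One may ask whether rationality characterises geometric origin. Over $\mathbb{C}$ it does not, even if it is required of everything that can be built from the module by the usual operations. Indeed these operations preserve quasi-unipotence \cite{Kas81}, and every local system on a smooth projective curve is quasi-unipotent.

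\subsection*{Positive characteristic}

Let $k$ be a perfect field of characteristic $p>0$, let $R=k[x_1,\dots,x_n]$ and let $D$ be the ring of Grothendieck differential operators of $R$. Building on work of Musta\c{t}\u{a} \cite{Mus}, Bitoun \cite{Bit} defined the $b$-function of $f\in R$ as an ideal of locally constant functions on $\Z_p$. He proved that its roots are finite in number and rational. Takeuchi \cite{Tak} extended the definition to $D$-modules, and these two results to finitely generated unit $F$-modules. In both papers the Frobenius structure stands in for holonomicity, and it is used for finiteness as well as for rationality.

We separate the two questions. Following Bavula \cite{Bav} and Lyubeznik \cite{Lyu11}, call a finitely generated $D$-module \emph{holonomic} if it grows like $i^n$ for the Bernstein filtration. This class is much larger than that of finitely generated unit $F$-modules: over a finite field it has uncountably many simple objects. We measure the size of a holonomic module by an integer $w(M)$, see Definition \ref{defi:width}. The analogue of Theorem \ref{A} is the following, see Theorem \ref{thm:finite}.

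\begin{MainThm}\label{C}
Let $M$ be a holonomic $D$-module, $G\subset M$ a finite-dimensional subspace and $f\in R$ a polynomial of degree $d$. The $b$-function of $G$ along $f$ has at most $w(M)\binom{d+2n}{n}$ roots.
\end{MainThm}

Every $p$-adic integer occurs as such a root. Our main result determines when the roots are rational. For a polynomial $h(x,y)$ in additional variables $y=(y_1,\dots,y_m)$ and for $\beta\in\Z_p$, let $\int M[y]h^\beta dx$ be the direct image of $M[y]h^\beta$ to the space of the $y$'s, see Subsection \ref{sub:operations}.

\begin{MainThm}\label{D}
Suppose that $k$ is finite and let $M$ be a holonomic $D$-module. The following are equivalent.
\begin{enumerate}
\item Every composition factor of $M$ is a finitely generated unit $F^r$-module, for some $r\geq1$.
\item Every module obtained from $M$ by inverse images, direct images, tensor products, twists by rational powers of polynomials and passage to subquotients has only rational roots, along every polynomial.
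\item For all $m\geq1$, $h\in k[x,y]$ and $\beta\in\Z_{(p)}$, the roots of $\int M[y]h^\beta dx$ along $y_1$ are rational.
\end{enumerate}
\end{MainThm}

Finitely generated unit $F^r$-modules correspond to perverse \'etale sheaves under the Riemann-Hilbert correspondence of Emerton and Kisin \cite{EK}. So, in contrast with the complex case, the rationality of the roots singles out the simple holonomic modules of \'etale origin.

The substance of Theorem \ref{D} is that (3) implies (1). A simple holonomic module is encoded by a sequence of vector spaces of bounded dimension linked by Cartier operators, and a Frobenius structure amounts to the periodicity of this sequence. For each linear relation between Cartier operators we construct an integral with a root whose $p$-adic digits record levels at which the relation fails. The difficulty is that a simple module may look reducible over arbitrarily long ranges of levels, and the digits then see only one of its apparent constituents. We deal with this by passing to a limit of the sequence which is as reducible as possible.

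\subsection*{Further comments}

\subsubsection*{Relation to earlier work}
The proof of Theorem \ref{C} is short. It adapts to holonomic modules the degree count by which Blickle, Musta\c{t}\u{a} and Smith \cite{BMS} proved the discreteness of $F$-jumping exponents. The description of the roots by the modules generated by $f^\alpha$ appears, for the ring itself, in \cite{JNQ}. B\"ogvad \cite{Bog} studied a class of $D$-modules defined by a growth condition through Frobenius descent, and proved its stability under the functors of Haastert \cite{Haa}. Subsections \ref{sub:holonomic} and \ref{sub:operations} are close to his work and are included for completeness. We deduce rationality from finiteness by the argument of Grothendieck's local monodromy theorem \cite[Appendix]{ST}.

We know of no earlier form of the converse. Its nearest relatives are two results which also extract periodicity from finiteness over a finite field: Christol's theorem on algebraic power series \cite{Chr} and the theorem of Lange and Stuhler on vector bundles \cite{LS}.

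\subsubsection*{Frobenius structure}
One cannot replace the composition factors by $M$ itself in Theorem \ref{D}, see Example \ref{ex:extension}. The proof of the converse uses the finiteness of $k$ throughout. We only treat affine spaces.

\subsubsection*{Relation to the Bernstein-Sato polynomial}
Bitoun also asks how the $b$-function of a polynomial over $\mathbb{Q}$ compares with those of its reductions modulo $p$. The present paper does not answer that question.

\section{Construction}

\subsection{Holonomic modules}\label{sub:holonomic}

Fix a power $q$ of $p$ and let $F$ be the $q$-th power map of $R$. We have $D=\bigcup_eD_e$, where $D_e=\End_{R^{q^e}}(R)$ is spanned over $R$ by the divided powers $\partial^{[b]}$ with $b\in[0,q^e)^n$. For $a\in[0,q^e)^n$, let $C_{e,a}\in D_e$ send $x^a$ to $1$ and the other monomials $x^b$, $b\in[0,q^e)^n$, to $0$. The operators $x^aC_{e,b}$ are the matrix units of $D_e$.

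We recall Frobenius descent, see e.g.\ \cite{ABL}. For a left $D$-module $M$, set $M^{(e)}=C_{e,0}M$. Each $m\in M$ is uniquely a sum
$$m=\sum_{a\in[0,q^e)^n}x^am_a,\qquad m_a=C_{e,a}m\in M^{(e)}.$$
We call the $m_a$ the \emph{components of level $e$} of $m$. One has $P(uv)=P(u)v$ for $P\in D_e$, $u\in R$ and $v\in M^{(e)}$. In particular a $D_e$-submodule contains $m$ if and only if it contains the components of level $e$ of $m$. The functor $F^*$ is an autoequivalence of the category of $D$-modules. With $R$ acting through $F^e$, the space $M^{(e)}$ is a $D$-module and $F^{e*}M^{(e)}=M$. Finally, we denote by
$$\kappa:M^{(e)}=\bigoplus_{b\in[0,q)^n}x^{q^eb}M^{(e+1)}\longrightarrow M^{(e+1)}$$
the projection to the summand of index $(q-1,\dots,q-1)$.

\begin{defi}\label{defi:width}
For a finite-dimensional subspace $G\subset M$, let $V_e(G)$ be the $k$-span of the components of level $e$ of the elements of $G$. The \emph{width} of $M$ is
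$$w(M)=\sup_G\ \limsup_{e\to\infty}\ \dim V_e(G).$$
We say that $M$ is \emph{holonomic} if $w(M)$ is finite.
\end{defi}

Let $R_{\leq j}$ be the space of polynomials of degree at most $j$ and let $R_{\leq j}^{q^e}=F^e(R_{\leq j})$. By writing $ug=\sum ux^ag_a$, we see that
\begin{equation}\label{eq:degree}
V_e(uG)\subset R_{\leq d+n}^{q^e}V_e(G)\qquad\text{if }\deg u\leq dq^e.
\end{equation}
The right-hand side has dimension at most $\binom{d+2n}{n}\dim V_e(G)$.

Let $\mathcal{B}_i\subset D$ be the span of the $x^a\partial^{[b]}$ with $|a|+|b|\leq i$. The next proposition shows that Definition \ref{defi:width} agrees with the definition of the introduction.

\begin{prop}\label{prop:holonomic}
\begin{enumerate}
\item Subquotients of holonomic modules are holonomic. A holonomic module $M$ has length at most $w(M)$.
\item Suppose that $M=DG$ with $\dim G<\infty$. Then $M$ is holonomic if and only if $\dim V_e(G)$ is bounded, if and only if $\dim\mathcal{B}_iG=O(i^n)$.
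\end{enumerate}
\end{prop}

\begin{proof}
(1) The first assertion is clear. Given a chain $M_0\subsetneq\dots\subsetneq M_l$ of submodules, let $G$ contain an element of each $M_j\setminus M_{j-1}$. Then the spaces $V_e(G)\cap M_j$ are strictly increasing, for every $e$.

(2) Every element of $M$ is a finite sum of terms $uv$ with $u\in R$ and $v\in V_{e_0}(G)$, for some $e_0$. For $e\geq e_0$ the components of $v$ lie in $V_e(G)$. By \eqref{eq:degree}, each finite-dimensional $G'\subset M$ thus satisfies $V_e(G')\subset R_{\leq n+1}^{q^e}V_e(G)$ for $e$ large. This gives the first equivalence.

The operator $x^aC_{e,b}\in D_e$ is homogeneous of degree $|a|-|b|$, so it lies in $\mathcal{B}_{3nq^e}$. Hence $q^{en}\dim V_e(G)\leq\dim\mathcal{B}_{3nq^e}G$. On the other hand $\mathcal{B}_iG\subset R_{\leq(n+1)q^e}V_e(G)$ for $i<q^e$. The second equivalence follows.
\end{proof}

\subsection{Operations}\label{sub:operations}

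Inverse images and tensor products are those of the underlying modules over the polynomial rings. We write $M[y]$ for the inverse image of $M$ under the projection $(x,y)\mapsto x$. For $\alpha\in\Z_p$, we denote by $\alpha_e$ its representative modulo $q^e$ in $[0,q^e)$.

\begin{defi}
Let $f\in R$ and $\alpha\in\Z_p$. The \emph{twist} $Mf^\alpha$ is the direct limit of $M\to M\to\cdots$, where the map from stage $e$ to stage $e+1$ is the multiplication by $f^{\alpha_{e+1}-\alpha_e}$. This map is $D_e$-linear, so $Mf^\alpha$ is a $D$-module. The image of an element $m$ of stage $0$ is denoted $mf^\alpha$.
\end{defi}

The twist is exact in $M$ and $Mf^\alpha=M\otimes_RRf^\alpha$. If $\alpha\notin\N$, the underlying $R$-module is $M[1/f]$, and the $D$-module only depends on $\alpha$ modulo $\Z$.

Let now $N$ be a $D$-module in the variables $(x,y)$. Applying Frobenius descent in the variables $x$ only, we get subspaces $N^{(e)}_x$ and maps $\kappa:N^{(e)}_x\to N^{(e+1)}_x$. These maps commute with the differential operators in $y$.

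\begin{defi}
The \emph{direct image} of $N$ to the space of the $y$'s is $\int N\,dx=\varinjlim_e(N_x^{(e)},\kappa)$.
\end{defi}

This is an exact functor. The map $\kappa^e:N\to N_x^{(e)}$ is onto, and its kernel is the sum of the $\partial_x^{[b]}N$ for $0\neq b\in[0,q^e)^n$. So $\int N\,dx=N/\sum_{b\neq0}\partial_x^{[b]}N$, as usual. The direct image of $M$ under an arbitrary polynomial map $y=\varphi(x)$ is $\int(M[y]\otimes\delta_\varphi)\,dx$. Here $\delta_\varphi$ is the tensor product of the modules $k[x,y][1/(y_j-\varphi_j)]/k[x,y]$.

\begin{prop}\label{prop:operations}
Inverse images under polynomial maps, tensor products, twists and direct images preserve holonomicity.
\end{prop}

\begin{proof}
In an inverse image $\varphi^*M$, we have $u\otimes g=\sum_au\varphi^*(x^a)\,(1\otimes g_a)$ with $1\otimes g_a\in(\varphi^*M)^{(e)}$. For $e$ large the coefficients have degree at most $(n\deg\varphi+1)q^e$, and we conclude as in \eqref{eq:degree}. For tensor products we use in the same way that $g\otimes g'=\sum x^{a+b}g_a\otimes g'_b$.

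A finite-dimensional subspace of $Mf^\alpha$ comes from a subspace $G$ of some stage $e_0$. At stage $e$ it becomes $f^{\alpha_e-\alpha_{e_0}}G$, to which \eqref{eq:degree} applies.

Let $g\in N$ and let $g_b$ be one of its components of level $e$ in the variables $y$. The class of $g_b$ in $\int N\,dx$ is represented at stage $e$ by $\kappa^eg_b$, which is a component of level $e$ of $g$ in all the variables. Hence $w(\int N\,dx)\leq w(N)$. General direct images are composed of the previous operations and quotients.
\end{proof}

\subsection{Definition of the $b$-function}

Let $\Lambda$ be the algebra of locally constant functions $\Z_p\to k$ and set $D[s]=\Lambda\otimes_kD$. Let $M[s]f^s$ be the direct limit of the modules of maps $\psi:[0,q^e)\to M$, where $\psi$ is sent to the map $a\mapsto f^{a-a_e}\psi(a_e)$ on $[0,q^{e+1})$. It is a $D[s]$-module. Its localisation at the maximal ideal of $\Lambda$ corresponding to $\alpha\in\Z_p$ is $Mf^\alpha$.

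\begin{defi}
Let $G\subset M$ be a finite-dimensional subspace. The \emph{$b$-function} $b_{f,G}\subset\Lambda$ is the annihilator of
$$N_{f,G}=D[s]Gf^s/D[s]fGf^s.$$
Its \emph{roots} are the common zeros of its elements. The \emph{roots of $M$ along $f$} are the roots of all the $b_{f,G}$, for varying $G$.
\end{defi}

For $M=R$ and $G=k$, this is the $b$-function of \cite{Bit}, by Proposition 1.5.1 there. Since $N_{f,G}$ is finitely generated, $\alpha$ is a root if and only if the localisation
$$N_\alpha=DGf^\alpha/DfGf^\alpha$$
is non-zero.

\begin{lmm}\label{lmm:root}
A $p$-adic integer $\alpha$ is not a root of $b_{f,G}$ if and only if $f^{\alpha_e}G\subset D_ef^{\alpha_e+1}G$ in $M$, for some $e$. In that case $f^aG\subset D_ef^{a+1}G$ for all natural numbers $a\equiv\alpha\bmod q^e$. The roots of a subquotient of $M$ are roots of $M$.
\end{lmm}

\begin{proof}
The vanishing of $N_\alpha$ is expressed by finitely many equations, which hold in the limit if and only if they hold at some stage $e$. For the second assertion, multiply by $f^{a-\alpha_e}$, which commutes with $D_e$. For the last one, lift $G$ to $M$.
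\end{proof}

\subsection{Finiteness of the roots}

\begin{thm}\label{thm:finite}
Let $M$ be holonomic and let $f$ have degree $d$. Then
$$\sum_{\alpha\in\Z_p}\operatorname{length}_DN_\alpha\leq w(M)\binom{d+2n}{n}.$$
In particular Theorem \ref{C} holds.
\end{thm}

\begin{proof}
Take finitely many $\alpha$'s. For each of them take elements $u_1,\dots,u_{l(\alpha)}$ of $DGf^\alpha$ such that $u_j$ is not in the submodule generated by $fGf^\alpha,u_1,\dots,u_{j-1}$. For $e_0$ large, each $u_j$ is represented at stage $e_0$ by an element $u_j'$ of $D_{e_0}f^{\alpha_{e_0}}G$. Let $G'\subset M$ be the span of all these representatives.

Let $e\geq e_0$ be so large that the $\alpha_e$ are distinct. At stage $e$, the element $u_j$ is represented by $f^{\alpha_e-\alpha_{e_0}}u_j'\in D_ef^{\alpha_e}G$. Adjoining these elements one at a time to $D_ef^{\alpha_e+1}G$, we refine the chain
$$D_eG\supset D_efG\supset\dots\supset D_ef^{q^e}G$$
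to a chain of $D_e$-modules with at least $\sum l(\alpha)$ strict steps. Each of these steps is witnessed by a component of the element adjoined. By \eqref{eq:degree} these components lie in $R_{\leq d+n}^{q^e}V_e(G')$. Thus $\sum l(\alpha)\leq\binom{d+2n}{n}\dim V_e(G')$ for all large $e$.
\end{proof}

Let $\Exp_f(M)\subset\Z_p/\Z$ be the set of classes of the roots of $M$ along $f$ which are not in $\Z$.

\begin{prop}\label{prop:exp}
Let $M$ be holonomic and $\alpha\in\Z_p\setminus\Z$. The class of $\alpha$ is in $\Exp_f(M)$ if and only if $Mf^\alpha$ has a composition factor supported on $\{f=0\}$. The set $\Exp_f(M)$ is finite. It is the union of the $\Exp_f(S)$, for $S$ a composition factor of $M$.
\end{prop}

\begin{proof}
If $\alpha$ is a root, then $N_\alpha$ is a non-zero subquotient of $Mf^\alpha$ which vanishes when $f$ is inverted.

Conversely, suppose that $Mf^\alpha$ has a composition factor supported on $\{f=0\}$. By exactness so does $Sf^\alpha$, for some composition factor $S$ of $M$. Fix any non-zero $g\in S$. The module $S[1/f]$ is simple over $D[1/f]$, hence so is its twist $Sf^\alpha$. It follows that $Sf^\alpha$ is the union of the submodules $Df^jgf^\alpha$, $j\in\Z$, and that every non-zero submodule contains one of them. If they were all equal, $Sf^\alpha$ would be simple and without $f$-torsion, which it is not. So $\alpha+j$ is a root of $b_{f,kg}$ for some $j$. It is a root of $M$ by Lemma \ref{lmm:root}.

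This argument also shows that one $b$-function for each composition factor accounts for all of $\Exp_f(M)$. We conclude by Theorem \ref{thm:finite}.
\end{proof}

\section{Relation to unit $F$-modules and rationality of the roots}

\subsection{Preliminaries on systems of vector spaces}

This subsection and the next are linear algebra. In both of them $k$ is finite.

Fix a finite alphabet. Let $\A_\ell$ be the $k$-vector space with basis the words of length $\ell$. Words are multiplied by concatenation, in the order in which one composes maps.

\begin{defi}
A \emph{system} $W$ on $\Z$, or on a half-line $e\geq e_0$, consists of vector spaces $W_e$ and of a linear map $W_e\to W_{e+1}$ for each letter and each $e$. Thus $T\in\A_\ell$ defines maps $T_e:W_e\to W_{e+\ell}$.

A system $V$ on a half-line is \emph{simple} if for all $e$ we have $V_e\neq0$ and $\A_1V_e=V_{e+1}$, and each non-zero $v\in V_e$ satisfies $\A_\ell v=V_{e+\ell}$ for $\ell$ large.

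A system $W$ on $\Z$ is \emph{$L$-simple} if for all $e$ we have $W_e\neq0$, and each non-zero $v\in W_e$ satisfies $\A_Lv=W_{e+L}$. It is \emph{$L$-nilpotent} if $\A_LW_e=0$ for all $e$.
\end{defi}

In a simple or $L$-simple system, the letters are jointly injective on each space and jointly surjective onto the next. By the \emph{germ} of a system we mean its restriction to $e\gg0$. Germs form an abelian category, in which the germs of simple and of $L$-simple systems are simple objects.

From now on $V$ is a simple system with $\dim V_e\leq d$ for all $e$. The length $\ell$ needed to generate $V_{e+\ell}$ from a vector of $V_e$ need not be bounded. We get around this by taking limits.

\begin{defi}
Let $W$ be a system of bounded dimension, with chosen bases. A \emph{limit} of $W$ is a system on $\Z$ which, on each bounded interval, coincides for $i$ large with $(W_{e+e_i})_e$. Here $(e_i)$ is a sequence of integers such that $i!$ divides $e_i$. If $W$ lives on a half-line, we require $e_i\to+\infty$.
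\end{defi}

Since $k$ is finite, any such sequence $(e_i)$ has a subsequence defining a limit. Passing to a further subsequence, we can carry along to the limit any finite collection of subsystems, endomorphisms or sequences of subspaces. A limit of a limit of $V$ is a limit of $V$. Given intervals of unbounded length, we can choose the $e_i$ inside them, at distances from their ends which tend to infinity. We then speak of a limit \emph{inside} these intervals.

\begin{lmm}\label{lmm:filtration}
There are a limit $B$ of $V$, a number $L$ and a finite filtration of $B$ by subsystems, each of whose graded pieces is $L$-simple or $L$-nilpotent.
\end{lmm}

\begin{proof}
Say that a system $W$ on $\Z$ is \emph{alive} if $\A_\ell W_e\neq0$ for all $e$ and $\ell$. The limits of $V$ are alive, and so are the limits of a system which is alive. Choose a limit $B$ of $V$ and a filtration with alive graded pieces, such that the number of pieces is maximal. This number is at most $d$.

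Let $W$ be one of the pieces. We claim that there is an $l$ such that for all $e$ and all $v\in W_e$,
\begin{equation}\label{eq:dichotomy}
\A_{2l}v=0\quad\text{or}\quad\A_{2l}v=\A_lW_{e+l}.
\end{equation}
Otherwise, for each $l$ there is a vector $v\in W_e$ for which both equalities fail. Let $U$ be the subsystem which it generates. Then $\A_l$ acts non-trivially on $U_{e+l}$ and on $(W/U)_{e+l}$. In a limit of $B$ inside the intervals $[e+l,e+2l]$, the piece $W$ therefore breaks into two alive pieces. This contradicts maximality.

Set $W^+_e=\A_lW_{e-l}$ and let $W^0_e\subset W_e^+$ be the subspace killed by $\A_{2l}$. These are subsystems, and $W^0$ and $W/W^+$ are $2l$-nilpotent. The spaces $W_e^+/W_e^0$ are non-zero since $W$ is alive. So $W^+/W^0$ is $2l$-simple by \eqref{eq:dichotomy}. Take for $L$ the largest of the numbers $2l$.
\end{proof}

Let $Y$ be the direct sum of the $L$-simple pieces of $B$ and let $E=\End(Y)$. A non-zero morphism between $L$-simple systems is an isomorphism, so $E$ is a semisimple algebra. An endomorphism of $Y$, or of its restriction to a half-line, is determined by its value on any one $Y_e$. Thus $E$ acts faithfully on each $Y_e$ and $\dim E\leq d^2$.

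The conclusion of Lemma \ref{lmm:filtration} passes to the limits of $B$. We replace $B$ by a limit for which $\dim E$ is maximal, and we keep this choice until the end of Subsection \ref{sub:criterion}. Then for every limit $Y'$ of $Y$, \emph{all endomorphisms of the germ of $Y'$ come from $E$}. Indeed they can be carried along to a further limit, taken towards $+\infty$.

\begin{lmm}\label{lmm:density}
There is a number $\lambda\geq1$ such that $\A_\lambda\to\Hom_E(Y_e,Y_{e+\lambda})$ is onto for all $e$.
\end{lmm}

\begin{proof}
Call an interval $[e,e+\ell]$ \emph{full} if $\A_\ell\to\Hom_E(Y_e,Y_{e+\ell})$ is onto. The letters are jointly injective and jointly surjective, and $E$ is semisimple. Hence an interval containing a full interval is full. If the lemma fails, there are thus arbitrarily long intervals with no full subinterval. A limit $Y'$ inside them has no full interval at all.

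We refute this by the argument of Jacobson's density theorem. Let $y=(y_1,\dots,y_m)$ be a basis of $Y'_0$ and let $U$ be the subsystem of $Y'^m$ generated by $y$. The germ of $Y'^m$ is semisimple. So the germ of $U$ is the image of an idempotent endomorphism $\pi$, which is given by a matrix with entries in $E$. All long words kill $\pi y-y$, hence $\pi y=y$. For $\ell$ large and any $\phi\in\Hom_E(Y'_0,Y'_\ell)$, we get
$$\phi(y)=\phi(\pi y)=\pi\phi(y)\in U_\ell=\A_\ell y.$$
Thus $[0,\ell]$ is full for $Y'$, a contradiction.
\end{proof}

It follows that the relations satisfied by $Y$ are generated in bounded length.

\begin{lmm}\label{lmm:presentation}
Let $K_e=\{T\in\A_{2\lambda}:T_e=0\text{ on }Y\}$. For all $e\in\Z$ and $N\geq2$, the space
$$\A_{N\lambda}\Big/\sum_{i=0}^{N-2}\A_{(N-2-i)\lambda}\,K_{e+i\lambda}\,\A_{i\lambda}$$
has dimension at most $d^2$.
\end{lmm}

\begin{proof}
Put $H_i=\Hom_E(Y_{e+i\lambda},Y_{e+(i+1)\lambda})$ and $A_i=\End_E(Y_{e+i\lambda})$. The $Y_e$ are faithful modules over a semisimple algebra. So composition gives isomorphisms
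$$H_j\otimes_{A_j}\dots\otimes_{A_{i+1}}H_i\cong\Hom_E(Y_{e+i\lambda},Y_{e+(j+1)\lambda}).$$
By Lemma \ref{lmm:density}, $K_{e+i\lambda}$ is thus the kernel of the surjection $\A_\lambda\otimes\A_\lambda\to H_{i+1}\otimes_{A_{i+1}}H_i$. The space in the statement is then $H_{N-1}\otimes_{A_{N-1}}\dots\otimes_{A_1}H_0\cong\Hom_E(Y_e,Y_{e+N\lambda})$.
\end{proof}

\subsection{A criterion for periodicity}\label{sub:criterion}

If $\Phi\subset V_{e+\ell}^*$ and $\T\subset\A_\ell$ are subspaces, we write $\Phi\T\subset V_e^*$ for the span of the $\phi\circ T_e$.

\begin{defi}\label{defi:trace}
Let $c+\ell\N$ be an arithmetic progression on which $V$ is defined and let $\T\subset\A_\ell$ be a subspace. A \emph{trace} of $\T$ on this progression is a subset $I\subset c+\ell\N$ for which there are non-zero subspaces $\Phi_e\subset V_e^*$, $e\in c+\ell\N$, such that
\begin{enumerate}
\item if $e\in I$, then $\Phi_e=\Phi_{e+\ell}\T$;
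\item if $e\notin I$, then $\Phi_{e+\ell}\T=0$ and $\Phi_e=\Phi_{e+\ell}\A_\ell$.
\end{enumerate}
\end{defi}

In words, one pulls linear forms back from infinity, using $\T$ whenever this gives a non-zero result.

\begin{prop}\label{prop:periodic}
Suppose that for every progression $c+\ell\N$, every subspace of $\A_\ell$ has an eventually periodic trace on it. Then there are a positive multiple $r$ of $\lambda$ and isomorphisms $V_e\cong V_{e+r}$, for all large multiples $e$ of $\lambda$, which commute with the words of length $\lambda$.
\end{prop}

For $T\in\A_l$, let $Z(T)\subset\widehat{\Z}$ be the set of $\theta$ such that every residue class containing $\theta$ contains infinitely many $e$ with $T_e\neq0$ on $V$. This set is closed. If $T_e\neq0$ on $Y$, then $T_e\neq0$ on $B$, so $T_{e+e_i}\neq0$ on $V$ for $i$ large. As $e_i$ tends to $0$ in $\widehat{\Z}$, we have
\begin{equation}\label{eq:easy}
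T_e\neq0\text{ on }Y\ \Longrightarrow\ e\in Z(T).
\end{equation}

\begin{lmm}\label{lmm:exact}
Assume the hypothesis of Proposition \ref{prop:periodic}. Let $T\in\A_l$, $\theta\in Z(T)$ and $\ell\geq l+L$. There is an $L$-simple piece $W$ of $B$ such that the set
$$\{e\equiv\theta\bmod\ell\ :\ T_e\neq0\text{ on }W\}$$
coincides for $e\ll0$ with a non-empty periodic set.
\end{lmm}

\begin{proof}
Take a large $c\equiv\theta\bmod\ell$ and set $\T=\A_{\ell-l}T$. Let $I$ be an eventually periodic trace of $\T$ on $c+\ell\N$, with subspaces $\Phi_e$.

We first show that $I$ is infinite. If it is not, then since $\theta\in Z(T)$ there is an $e\in c+\ell\N$ beyond all the elements of $I$ with $T_e\neq0$ on $V$. As $V$ is simple, $\A_{j\ell}\T V_e=V_{e+(j+1)\ell}$ for $j$ large. Moreover $\Phi_{e+\ell}=\Phi_{e+(j+1)\ell}\A_{j\ell}$. Hence $\Phi_{e+\ell}\T\neq0$ and $e\in I$, which is absurd.

So $I$ coincides for $e\gg0$ with a non-empty periodic subset $\tilde I$ of $c+\ell\Z$. Carry the $\Phi_e$ along to the limit $B$. The $e_i$ are eventually divisible by $\ell$ and by the period of $\tilde I$. We therefore obtain non-zero subspaces $\Phi_e\subset B_e^*$, for $e\in c+\ell\Z$, which satisfy the two conditions of Definition \ref{defi:trace} with $\tilde I$ in place of $I$.

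Let $0=B^0\subset B^1\subset\cdots$ be the filtration of $B$ and let $j(e)$ be the least $j$ such that $\Phi_e$ does not vanish on $B^j_e$. Since $\Phi_e\subset\Phi_{e+\ell}\A_\ell$, we have $j(e)\geq j(e+\ell)$. Thus $j(e)$ takes a constant value $j$ for $e\ll0$. In that range $\Phi_e$ induces a non-zero space of linear forms on $W_e$, where $W=B^j/B^{j-1}$. As $\Phi_e\subset\Phi_{e+\ell}\A_\ell$ and $\ell\geq L$, the piece $W$ is not $L$-nilpotent. So it is $L$-simple.

Let $e\ll0$ be in $c+\ell\Z$. If $e\in\tilde I$, then $\Phi_{e+\ell}\T=\Phi_e$ is non-zero on $W_e$, so $T_e\neq0$ on $W$. Conversely, suppose that $T_e\neq0$ on $W$. Then $\T W_e=W_{e+\ell}$, because $\ell-l\geq L$. Hence $\Phi_{e+\ell}\T\neq0$ and $e\in\tilde I$.
\end{proof}

\begin{lmm}\label{lmm:clopen}
Assume the hypothesis of Proposition \ref{prop:periodic} and let $T\in\A_l$. Then $Z(T)$ is a finite union of residue classes. For $e\ll0$, we have $T_e=0$ on $Y$ if and only if $e\notin Z(T)$. For $e\gg0$ outside $Z(T)$, we have $T_e=0$ on $V$.
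\end{lmm}

\begin{proof}
Let $\theta\in Z(T)$. Apply Lemma \ref{lmm:exact} with $\ell=i!$ for all large $i$. Some piece $W$ occurs for infinitely many $i$. Choose two such indices $i<i'$, with $i'!$ divisible by the period of the set obtained for $i$. For $e\ll0$ and $e\equiv\theta\bmod i'!$, the statement for $i$ shows that $T_e$ is either always or never zero on $W$. By the statement for $i'$, it is never zero.

These integers $e$ are dense in $\theta+i'!\widehat{\Z}$. By \eqref{eq:easy}, this residue class is contained in $Z(T)$. By compactness, finitely many such classes cover $Z(T)$. Together with \eqref{eq:easy}, this proves the first two assertions. The complement of $Z(T)$ is compact as well, and the last assertion follows from the definition of $Z(T)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:periodic}]
Let $K'_e=\{T\in\A_{2\lambda}:e\notin Z(T)\}$. The space $\A_{2\lambda}$ is a finite set. So by Lemma \ref{lmm:clopen}, $K'_e$ is periodic in $e$, it equals $K_e$ for $e\ll0$, and it kills $V_e$ for $e\gg0$. Let $\rho$ be a period which is divisible by $\lambda$.

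Consider now systems whose alphabet is the set of words of length $\lambda$. One of them is
$$P_N=\A_{N\lambda}\Big/\sum_{i=0}^{N-2}\A_{(N-2-i)\lambda}\,K'_{i\lambda}\,\A_{i\lambda},\qquad N\geq0.$$
Shifting the indices by a very negative multiple of $\rho$, we see from Lemma \ref{lmm:presentation} that $\dim P_N\leq d^2$ for $N\geq2$. Others are the $V[j]=(V_{j\rho+N\lambda})_N$, whose germs are simple. For $j$ large, a non-zero vector of $V_{j\rho}$ defines a morphism $P\to V[j]$ which is onto on germs.

If $d^2+1$ of these germs were pairwise non-isomorphic, the germ of $P$ would map onto their direct sum. This is impossible for reasons of dimension. Hence $V[j]$ and $V[j']$ have isomorphic germs for some $j<j'$. Take $r=(j'-j)\rho$.
\end{proof}

\subsection{Unit $F$-modules and rationality}

In this subsection $k$ is any perfect field. Recall from \cite{Lyu97, EK} that a unit $F^r$-module is an $R$-module $M$ with an isomorphism $M\cong F^{r*}M$. It has a unique $D$-module structure for which this isomorphism is $D$-linear. It is finitely generated if it is the increasing union of the $F^{jr*}M_0$, for some finitely generated $R$-submodule $M_0$.

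Call a holonomic module $M$ \emph{periodic} if $M\cong F^{r*}M$ for some $r\geq1$. Call it \emph{quasi-periodic} if its composition factors are periodic. A periodic module is quasi-periodic, because $F^{r*}$ permutes the isomorphism classes of its composition factors.

\begin{prop}\label{prop:rational}
The roots of a quasi-periodic module are rational. Quasi-periodic modules are stable under subquotients, inverse images, tensor products, direct images and twists by $h^\beta$ with $\beta\in\Z_{(p)}$.
\end{prop}

\begin{proof}
Let $S\cong F^{r*}S$ be holonomic. We have $F^{r*}(Sf^\alpha)\cong Sf^{q^r\alpha}$, and $F^*$ is an equivalence which preserves supports. By Proposition \ref{prop:exp}, the finite set $\Exp_f(S)$ is thus stable under multiplication by $q^r$. So each root $\alpha$ satisfies $(q^{ri}-q^{rj})\alpha\in\Z$ for some $i\neq j$. The first assertion follows, using Proposition \ref{prop:exp} again.

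Inverse images and tensor products commute with $F^*$. So does $\int dx$: the pull-back along $x\mapsto x^q$ shifts the defining direct system by one step, and the pull-back along the Frobenius of $k[y]$ commutes with it. Hence these three functors preserve periodicity. Being right exact, they preserve quasi-periodicity. Finally $Rh^\beta$ is periodic for $\beta\in\Z_{(p)}$, since $q^r\beta\equiv\beta\bmod\Z$ for some $r\geq1$. The remaining operations are composed of these and of subquotients.
\end{proof}

\subsection{The converse}

Suppose now that $k$ is finite and take $q=|k|$. Let $S$ be a simple holonomic $D$-module. The spaces $S^{(e)}$ form a system on the alphabet $[0,q]^n$, the letter $a$ acting by
$$S^{(e)}\to S^{(e+1)},\qquad v\mapsto\kappa(x^{q^ea}v).$$
The word with successive letters $a_0,\dots,a_{\ell-1}$ acts by $v\mapsto\kappa^\ell(x^{q^ea}v)$, where $a=\sum a_iq^i$. Consequently, for each $T\in\A_\ell$ there is a polynomial $h_T\in R$ such that
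\begin{equation}\label{eq:word}
T_e(v)=\kappa^\ell(h_T^{q^e}v)\qquad\text{for all }e.
\end{equation}

The exponents $a$ given by words of length $\ell$ lie in $[0,2q^\ell)^n$, and they include all of $[0,q^\ell]^n$. The first fact and \eqref{eq:degree} show that the subsystem generated by a vector has bounded dimension. The second shows that for $v\in S^{(e)}$, the components of level $e+\ell$ of $v$ and of the $x_i^{q^e}v$ are either zero or the images of $v$ under fixed words of length $\ell$. In particular the letters are jointly injective.

Consider the subsystems generated by one non-zero vector. If one is contained in another and their germs differ, then the inclusion is strict for all large $e$. Dimensions being bounded, one of these subsystems has a minimal germ. We call it $V$. It is a simple system of bounded dimension.

\begin{prop}\label{prop:digits}
Let $c+\ell\N$ be a progression on which $V$ is defined and let $\T\subset\A_\ell$ be a subspace. There are a polynomial $h\in k[x,y]$ and a trace $I$ of $\T$ such that
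$$\alpha=-1-\sum_{e\in(c+\ell\N)\setminus I}q^e$$
is a root of $\int S[y]h^\beta dx$ along $y_1$, where $\beta=q^c/(1-q^\ell)$.
\end{prop}

\begin{proof}
Let $(T_i)$ and $(U_j)$ be bases of $\T$ and $\A_\ell$. Take variables $y=(t,(z_i),(w_j))$, with $t=y_1$, and set
$$h=\sum_iz_ih_{T_i}+t\sum_jw_jh_{U_j}.$$
We have $\beta=\sum_{e\in c+\ell\N}q^e$. Combining the direct limits which define the twist and the direct image, we get
$$\int S[y]h^\beta dx=\varinjlim_{e\in c+\ell\N}S^{(e)}[y].$$
The ring $D_e$ of the variables $y$ acts on the term of index $e$ through $k[y]$. By \eqref{eq:word}, the transition from $e$ to $e+\ell$ is the $k[y]$-linear map
$$v\longmapsto\kappa^\ell(h^{q^e}v)=\sum_iz_i^{q^e}T_i(v)+t^{q^e}\sum_jw_j^{q^e}U_j(v).$$
Let $G_e\subset S^{(e)}[y]$ be the image of $V_c$, and let $G$ be its image in the limit.

Fix $e'\in c+\ell\N$. We compute the least order $o(e')$ in $t$ of an element of $G_{e'}$. Expand the composite of the transitions from $c$ to $e'$. Its terms correspond to the choices of a $T_i$ or a $U_j$ at each step. Different choices give different monomials in $z$ and $w$, so there is no cancellation. Thus $o(e')$ is the minimum of $\sum_{e\notin J}q^e$, the sum being over the steps $e<e'$. Here $J$ runs over the sets of steps for which the product of $\T$ at the steps in $J$ and of $\A_\ell$ at the other steps is non-zero on $V_c$.

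Each $q^e$ exceeds the sum of the earlier ones, so the minimum is found greedily from the top. Start with $\Phi_{e'}=V_{e'}^*$. If $\Phi_{e+\ell}\T\neq0$, put $e$ in $J$ and set $\Phi_e=\Phi_{e+\ell}\T$. Otherwise set $\Phi_e=\Phi_{e+\ell}\A_\ell$. This is non-zero because $\A_\ell V_e=V_{e+\ell}$, so the procedure never gets stuck. As $k$ is finite, there is a sequence of values of $e'$ along which $J$ and the $\Phi_e$ stabilise on each bounded range. The limit of the sets $J$ is a trace $I$ of $\T$.

Put $a(e')=q^{e'}-1-o(e')\in\N$. Along our sequence $a(e')$ tends to $\alpha$ in $\Z_p$. The $D_{e'}$-submodule $t^{q^{e'}}S^{(e')}[y]$ contains $t^{a(e')+1}G_{e'}$ but not $t^{a(e')}G_{e'}$. Therefore
\begin{equation}\label{eq:jump}
t^{a(e')}G_{e'}\not\subset D_{e'}t^{a(e')+1}G_{e'}.
\end{equation}

Suppose that $\alpha$ is not a root of $b_{t,G}$. By Lemma \ref{lmm:root}, $t^{\alpha_e}G\subset D_et^{\alpha_e+1}G$ for some $e$. This amounts to finitely many equations in a direct limit, so it holds with $G_{e'}$ in place of $G$ for $e'$ large. Take such an $e'\geq e$ in our sequence with $a(e')\equiv\alpha\bmod q^e$. Multiplying by $t^{a(e')-\alpha_e}$, we contradict \eqref{eq:jump}.
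\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Proposition \ref{prop:rational} shows that (1) implies (2), and (3) is a special case of (2).

Assume (3) and let $S$ be a composition factor of $M$. The functor $M\mapsto\int M[y]h^\beta dx$ is exact, so $S$ satisfies (3) by Lemma \ref{lmm:root}. The roots $\alpha$ of Proposition \ref{prop:digits} are then rational. The $q$-adic expansion of a rational number is eventually periodic, hence so are the corresponding traces. Proposition \ref{prop:periodic} provides isomorphisms $V_e\cong V_{e+r}$, for $e\in e_0+\lambda\N$, which commute with the words of length $\lambda$.

It remains to see that these data determine the $D$-module. Write $\xi_i=x_i^{q^{e_0}}$ for the operators by which the coordinates act on the simple $D$-module $S^{(e_0)}$. Consider the increasing union
$$S'=\bigcup_{N\geq0}\ \bigoplus_{a\in[0,q^{N\lambda})^n}\xi^aV_{e_0+N\lambda}\ \subset\ S^{(e_0)}.$$
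The inclusion of one term in the next is obtained by taking components of vectors $v\in V_e$, where $e=e_0+N\lambda$. The multiplication by $\xi_i$ either raises $a_i$ by one or, when $a_i=q^{N\lambda}-1$, is obtained by taking components of $x_i^{q^e}v$. As noted above, both are expressed by fixed words of length $\lambda$. The matrix units of a given level act on the $N$-th term, for $N$ large, through the index $a$ alone.

It follows that $S'$ is a $D$-submodule, so that $S'=S^{(e_0)}$. It also follows that its $D$-module structure only depends on the spaces $V_{e_0+N\lambda}$ and on the action of the words of length $\lambda$. The same applies to $e_0+r$. We thus get an isomorphism of $D$-modules $S^{(e_0)}\cong S^{(e_0+r)}$ which takes $V_{e_0}$ to $V_{e_0+r}$. Hence
$$S^{(e_0)}=F^{r*}S^{(e_0+r)}\cong F^{r*}S^{(e_0)}.$$
Let $M_0=k[\xi]V_{e_0}$. This isomorphism identifies $F^{jr*}M_0$ with $k[\xi]V_{e_0+jr}$, and the increasing union of these modules is $S'$. So $S^{(e_0)}$ is a finitely generated unit $F^r$-module, and therefore so is $S=F^{e_0*}S^{(e_0)}$.
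\end{proof}

\section{Examples}

In this section $n=1$ and $k=\mathbb{F}_q$.

\subsection{Modules of rank one}

\begin{ex}
Let $\gamma\in\Z_p$, $M=Rx^\gamma$ and $G=kx^\gamma$. For $a<q^e$, the element $x^a\cdot x^\gamma$ is represented at stage $e$ by $x^{a+\gamma_e}$. Moreover $D_ex^j\neq D_ex^{j+1}$ in $R$ if and only if $j\equiv-1\bmod q^e$. So the only root of $b_{x,G}$ is $-1-\gamma$. Thus every $p$-adic integer is a root of a holonomic module.
\end{ex}

\begin{ex}
Let $(z_e)$ be any sequence in $k$. Let $M$ be the direct limit of $R\to R\to\cdots$, where the $e$-th map is the multiplication by $(x-z_e)^{q^e}$. It is holonomic by \eqref{eq:degree}. Let $G$ be spanned by the element $1$ of stage $0$. For $z\in k$, the computation of the previous example shows that the only root of $b_{x-z,G}$ is
$$-1-\sum_{e:\,z_e=z}q^e.$$
These roots are all rational if and only if the sequence $(z_e)$ is eventually periodic, and then $M$ is a unit $F^r$-module. This is the simplest instance of Theorem \ref{D}. No integral is needed in this case.
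\end{ex}

\subsection{Extensions}

\begin{ex}\label{ex:extension}
Let $g=\sum_ea_ex^{q^e}\in k[[x]]$, with infinitely many non-zero $a_e$. We have $\partial^{[b]}g\in k$ for $b>0$, so $M=R\oplus Rg$ is a $D$-submodule of $k[[x]]$. It is an extension of $R$ by $R$. It is holonomic, because $V_e(k+kg)$ is spanned by $1$ and $\sum_{j\geq e}a_jx^{q^j}$. Hence $M$ satisfies the conditions of Theorem \ref{D}.

An isomorphism between two such modules takes $g$ to an element of $k^\times g'+R$ which differs from a scalar multiple of $g$ by a constant. So they fall into uncountably many isomorphism classes. There are only countably many finitely generated unit $F^r$-modules over $k[x]$. Thus for most sequences $(a_e)$, the module $M$ is not one of them.
\end{ex}

\begin{thebibliography}{99}

\bibitem{ABL} J. \`Alvarez Montaner, M. Blickle and G. Lyubeznik, \emph{Generators of $D$-modules in positive characteristic}, Math. Res. Lett. 12 (2005).

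\bibitem{Bav} V. V. Bavula, \emph{Dimension, multiplicity, holonomic modules, and an analogue of the inequality of Bernstein for rings of differential operators in prime characteristic}, Represent. Theory 13 (2009).

\bibitem{Ber} I. N. Bernstein, \emph{The analytic continuation of generalized functions with respect to a parameter}, Funct. Anal. Appl. 6 (1972).

\bibitem{Bit} T. Bitoun, \emph{On a theory of the $b$-function in positive characteristic}, Selecta Math. 24 (2018).

\bibitem{BMS} M. Blickle, M. Musta\c{t}\u{a} and K. E. Smith, \emph{Discreteness and rationality of $F$-thresholds}, Michigan Math. J. 57 (2008).

\bibitem{Bog} R. B\"ogvad, \emph{An analogue of holonomic $D$-modules on smooth varieties in positive characteristics}, Homology Homotopy Appl. 4 (2002).

\bibitem{Chr} G. Christol, \emph{Ensembles presque p\'eriodiques $k$-reconnaissables}, Theoret. Comput. Sci. 9 (1979).

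\bibitem{EK} M. Emerton and M. Kisin, \emph{The Riemann-Hilbert correspondence for unit $F$-crystals}, Ast\'erisque 293 (2004).

\bibitem{Haa} B. Haastert, \emph{On direct and inverse images of $\mathcal{D}$-modules in prime characteristic}, Manuscripta Math. 62 (1988).

\bibitem{JNQ} J. Jeffries, L. N\'u\~nez-Betancourt and E. Quinlan-Gallego, \emph{Bernstein-Sato theory for singular rings in positive characteristic}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem{Kas76} M. Kashiwara, \emph{$B$-functions and holonomic systems}, Invent. Math. 38 (1976).

\bibitem{Kas81} M. Kashiwara, \emph{Quasi-unipotent constructible sheaves}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1981).

\bibitem{LS} H. Lange and U. Stuhler, \emph{Vektorb\"undel auf Kurven und Darstellungen der algebraischen Fundamentalgruppe}, Math. Z. 156 (1977).

\bibitem{Lyu97} G. Lyubeznik, \emph{$F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$}, J. Reine Angew. Math. 491 (1997).

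\bibitem{Lyu11} G. Lyubeznik, \emph{A characteristic-free proof of a basic result on $\mathcal{D}$-modules}, J. Pure Appl. Algebra 215 (2011).

\bibitem{Mus} M. Musta\c{t}\u{a}, \emph{Bernstein-Sato polynomials in positive characteristic}, J. Algebra 321 (2009).

\bibitem{ST} J.-P. Serre and J. Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. 88 (1968).

\bibitem{Tak} D. Takeuchi, \emph{Bernstein--Sato theory for $D$-modules in positive characteristic}, arXiv:2604.14584.

\end{thebibliography}

\end{document}
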